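\documentclass[a4paper,aps,amsmath,amssymb,10pt,nofootinbib]{revtex4-2}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{{\mathsf{t}}}

\begin{document}

\title{The Casimir energy of perfect electromagnetic conductors of arbitrary shape: exact dependence on the duality angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Casimir energy of two perfect electromagnetic conductors of arbitrary shape depends on the difference $\delta$ of their duality angles. The boundary determinant factorizes exactly, and up to a $\delta$-independent constant the energy is a positive superposition of parallel-plate modes. It is therefore strictly increasing and concave in $\sin^2\delta$, and it changes sign exactly once on $[0,\pi/2]$. For any bounded body facing a plate, at any distance and temperature, we show that this zero lies between $\pi/6$ and $\pi/4$, and that the force also changes sign exactly once. The sum rule stating that the force between two plates averages to zero over $\delta$ is replaced by an exact trace formula. It shows that the averaged force is strictly attractive for every bounded body facing a plate and for every mirror-symmetric pair.
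\end{abstract}

\maketitle

\section{Motivation}
The sign of a Casimir force depends on the boundary conditions. Two plates made of a perfect electric conductor (PEC) attract \cite{Casimir}, but they repel if one of them is replaced by a perfect magnetic conductor (PMC) \cite{Boyer}. Perfect electromagnetic conductors (PEMC) \cite{Lindell} connect these two cases through a duality angle $\theta$. For plates at distance $L$ whose angles differ by $\delta$, the energy per unit area is
\begin{equation}\label{eq:plates}
\cE_{\rm plates}=-\frac{\operatorname{Re}\mathrm{Li}_4(e^{2i\delta})}{8\pi^2L^3}.
\end{equation}
This was obtained from the Green's tensor by Rode, Bennett and Buhmann \cite{Rode}, and from an effective boundary theory by Dudal, Gobeyn, Oosthuyse, Stouten and Vercauteren \cite{Dudal}. The corresponding force $F$ increases on $[0,\frac\pi2]$, vanishes at $\delta\approx0.96\,\frac\pi4$, and obeys the sum rule $\int_0^{\pi/2}F\,\dd\delta=0$ \cite{Rode}.

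Later applications of the boundary theory to edge modes \cite{Devroe} and to Maxwell--Chern--Simons theory \cite{DeFabritiis} again concern flat boundaries. The most complete results we know of for curved PEMC bodies are those for two spheres, or a sphere and a plate \cite{SchogerPFA,Schoger}. Combining asymptotic expansions with numerics, Schoger and Ingold \cite{Schoger} found that the critical angle depends on distance and temperature. They also found that the sum rule fails, the integral being negative wherever they evaluated it. For general shapes, sign theorems are available at the endpoints $\delta=0,\frac\pi2$ \cite{KK,Bachas,RKE,Romaniega}. They rely on each body having a scattering operator of definite sign, which is lost at intermediate angles.

Here we treat all angles and all shapes, without approximation. We show that
\begin{equation}\label{eq:main}
\cE(\delta)=\overline{\cE}+\int_0^\infty\frac{\dd\xi}{2\pi}\sum_j\ln\!\big(1-2r_j(\xi)\cos2\delta+r_j(\xi)^2\big),
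\end{equation}
where $\overline\cE$ and the numbers $r_j\in[0,1)$ do not depend on $\delta$, and each $r_j$ can only grow when either body is enlarged. Equation \eqref{eq:plates} corresponds to $\overline\cE=0$ and $r=e^{-2kL}$. From \eqref{eq:main} we obtain monotonicity in $\delta$ and a unique critical angle. For a body facing a plate we also obtain shape-independent bounds on that angle, a unique zero of the force, and the strict inequality $\int_0^{\pi/2}F\,\dd\delta<0$. The last result proves the sign observed in \cite{Schoger} for a sphere and a plate, and by reflection for two equal spheres.

Several known ideas enter. Duality acts as a complex structure on Maxwell fields and on their boundary data \cite{EGO}. Determinants for different boundary conditions can be compared through an operator on the boundary \cite{Forman}. The $r_j$ will be expressed through symplectic eigenvalues, whose monotonicity is known for matrices \cite{Williamson,BhatiaJain}. We derive what we need from these ideas, and otherwise use standard facts about Fredholm determinants \cite{Simon}.

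Section \ref{sec:setup} defines the boundary determinant, and Section \ref{sec:reduction} factorizes it. The energy of two arbitrary bodies is discussed in Section \ref{sec:energy}, and the body--plate geometry in Section \ref{sec:plate}. We conclude in Section \ref{sec:conclusion}. Two appendices deal with convergence and with the zero-frequency limit.

\section{Setup}\label{sec:setup}
\subsection{Fields and boundary conditions}
The bodies are disjoint closed sets $\Omega_1,\Omega_2\subset\mathbb R^3$ with non-empty interior, and $\Omega_1$ is compact. No smoothness, convexity or connectedness is required.\footnote{Interior points are used only to make inequalities strict. Everything else also holds for infinitely thin sheets.} We put $D_\gamma=\mathbb R^3\setminus\Omega_\gamma$ and $D=D_1\cap D_2$. We fix a cutoff $\chi_1\in C_c^\infty(D_2)$ equal to $1$ near $\Omega_1$, and put $\chi_2=1-\chi_1$.

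We use natural units and work at imaginary frequency $\xi>0$, where the fields can be taken real. With
\begin{equation*}
J=-\xi^{-1}\curl,
\end{equation*}
Maxwell's equations read $\mathbf H=J\mathbf E$ and $J^2\mathbf E=-\mathbf E$. For an open set $O$, let $\cH(O)$ be the Hilbert space of vector fields with inner product
\begin{equation*}
\langle u,v\rangle_O=\int_O(u\cdot v+Ju\cdot Jv).
\end{equation*}
Let $\cH_0(O)$ be the closure of the smooth fields with compact support in $O$. These are the fields whose tangential components vanish on the boundary, and we extend them by zero when convenient. The orthogonal complement $\cS(O)$ of $\cH_0(O)$ consists of the finite-energy solutions of Maxwell's equations. On $\cS(O)$ the operator $J$ is orthogonal and $J^2=-1$, so that $J^\tp=-J$. Duality rotations are $e^{\theta J}=\cos\theta+J\sin\theta$.

We will need Green's boundary form
\begin{equation*}
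\omega_O(v,w)=\int_O(v\cdot Jw-Jv\cdot w)=\xi^{-1}\int_O\operatorname{div}(v\times w).
\end{equation*}
It vanishes if $v$ or $w$ is in $\cH_0(O)$, and
\begin{equation}\label{eq:green}
\langle v,w\rangle_O=-\omega_O(v,Jw)\qquad\text{for } w\in\cS(O).
\end{equation}

The PEMC condition on $\Omega_\gamma$ is that $e^{\theta_\gamma J}\mathbf E=\mathbf E\cos\theta_\gamma+\mathbf H\sin\theta_\gamma$ has no tangential component. Thus $\theta=0$ is a PEC, as in \cite{Rode,Schoger}. The origin of the angle differs in \cite{Dudal}, but only $\delta=\theta_2-\theta_1$ will matter. We abbreviate $c=\cos\delta$ and $s=\sin\delta$.

Let $\Pi_\gamma$ be the orthogonal projection of $\cH(D_\gamma)$ onto $\cS_\gamma=\cS(D_\gamma)$. It returns the exterior solution that has the same tangential components on $\Omega_\gamma$ as a given field. Define
\begin{equation*}
t_{21}u=\Pi_2(\chi_2u)\quad(u\in\cS_1),\qquad t_{12}u=\Pi_1(\chi_1u)\quad(u\in\cS_2).
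\end{equation*}
These bounded operators do not depend on the choice of cutoff. Multiplication by $\chi_1$ is trace class on $\cS_2$ (Appendix \ref{app:conv}), and hence so is $t_{12}$.

A wave $u$ leaving body 1 is scattered by body 2 into $-e^{-\theta_2J}t_{21}e^{\theta_2J}u$, and likewise with the bodies exchanged. Up to conjugation by $e^{\theta_2J}$, one round trip is therefore described by
\begin{equation}\label{eq:M}
M_\delta=t_{21}\,e^{\delta J}\,t_{12}\,e^{-\delta J}.
\end{equation}
As in \cite{Schoger}, the Casimir energy is defined by the scattering formula \cite{Lambrecht,Emig}
\begin{equation}\label{eq:defE}
\cE(\delta)=\int\dd\mu(\xi)\,f(\delta),\qquad f(\delta)=\ln\det(1-M_\delta),
\end{equation}
with $\dd\mu=\dd\xi/2\pi$ on $(0,\infty)$ at zero temperature. At temperature $1/\beta$, $\cE$ denotes the free energy. Then $\mu$ gives weight $1/\beta$ to each $\xi_n=2\pi n/\beta$ with $n\ge1$, and weight $1/(2\beta)$ to the limit $\xi\to0$.

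\subsection{The boundary kernel}
We now bring \eqref{eq:defE} to the form used in \cite{Dudal}. Let $\cK_\gamma$ be the orthogonal complement of $\cH_0(D_\gamma)$ in $\cH(\mathbb R^3)$, and let $P_\gamma$ be the projection onto it. Its elements are the fields $\phi=Gj$, with $G=(1+J^2)^{-1}$, generated by currents $j$ supported in $\Omega_\gamma$. These currents play the role of the Lagrange multipliers of \cite{Dudal}. If $\rho_\gamma$ denotes restriction to $D_\gamma$, then $t_{21}=\rho_2P_2\chi_2$ and $t_{12}=\rho_1P_1\chi_1$. Define $A,B:\cK_1\to\cK_2$ by
\begin{equation*}
A\phi=P_2(\chi_2\phi)=P_2\phi,\qquad B\phi=P_2(\chi_2J\phi).
\end{equation*}
Exchanging the bodies turns $A$ into $A^\tp$. It also turns $B$ into $B^\tp$. Indeed, for $\phi_\gamma\in\cK_\gamma$,
\begin{equation*}
\langle\phi_2,\chi_2J\phi_1\rangle=\int\chi_2(\phi_2\cdot J\phi_1-J\phi_2\cdot\phi_1)-\xi^{-1}\int\nabla\chi_2\cdot(J\phi_1\times J\phi_2).
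\end{equation*}
The last term is symmetric under $1\leftrightarrow2$, so that $\langle\phi_2,\chi_2J\phi_1\rangle-\langle\phi_1,\chi_1J\phi_2\rangle=\omega_{\mathbb R^3}(\phi_2,\phi_1)=0$. In particular $A$ and $B$ are trace class. By cyclicity,
\begin{equation}\label{eq:kernel}
\det(1-M_\delta)=\det\begin{pmatrix}1&cA^\tp-sB^\tp\\ cA+sB&1\end{pmatrix}.
\end{equation}
This is the curved analogue of the kernel $\mathbb K$ of \cite{Dudal}, with its single-body blocks normalized to one.

A field in $\cK_1\cap\cK_2$ is a finite-energy solution on all of $\mathbb R^3$, so it vanishes. Since $A$ is the restriction of a projection and is compact, this gives $\|A\|<1$. Moreover $A\ne0$ and $B\neq0$. For smooth currents inside the bodies their matrix elements are $\int j_2\cdot Gj_1$ and $\int j_2\cdot JGj_1$, and the kernels of $G$ and $JG$ are analytic and not identically zero off the diagonal. Hence
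\begin{equation}\label{eq:ends}
f(0)=\ln\det(1-AA^\tp)<0<\ln\det(1+BB^\tp)=f(\tfrac\pi2).
\end{equation}
These are the known endpoint signs \cite{KK,RKE,Romaniega}. We also see that $1-M_0$ is invertible.

\section{Reduction to an operator on one body}\label{sec:reduction}
\subsection{The two-body admittance}
The angle appears twice in \eqref{eq:M}, but
\begin{equation*}
(1-M_\delta)e^{\delta J}=c\,(1-M_0)+s\,(J-t_{21}Jt_{12})
\end{equation*}
is linear in $c$ and $s$. Define a $\delta$-independent operator $N$ on $\cS_2$ by
\begin{equation}\label{eq:defN}
JN=(J-t_{21}Jt_{12})(1-M_0)^{-1}.
\end{equation}
Then $N-1$ is trace class, and
\begin{equation}\label{eq:split}
1-M_\delta=(c+sJN)(1-M_0)\,e^{-\delta J}.
\end{equation}

The key property of $N$ is that it is symmetric and $N\ge1$. To show this, take $e\in\cS_2$, put $a=(1-M_0)^{-1}e$, and consider the two-body solution
\begin{equation*}
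u=a-t_{12}a\in\cS(D).
\end{equation*}
By definition $\chi_1a-t_{12}a\in\cH_0(D_1)$. Multiplying by $\chi_1$ and adding the compactly supported field $\chi_1\chi_2a$ gives $\chi_1u\in\cH_0(D)$, so $u$ obeys the PEC condition on $\Omega_1$. On $\Omega_2$ we have
\begin{equation}\label{eq:traces}
\Pi_2(\chi_2u)=(1-M_0)a=e,\qquad \Pi_2(\chi_2Ju)=(J-t_{21}Jt_{12})a=JNe .
\end{equation}
Thus $JN$ maps the tangential electric field on $\Omega_2$ to the tangential magnetic field, in the presence of a PEC body $\Omega_1$.

Let $u'$ be built from $e'$ in the same way. Since $\chi_1u'\in\cH_0(D)$, equation \eqref{eq:green} gives $\langle u',u\rangle_D=-\omega_D(\chi_2u',Ju)$. We may replace $Ju$ by $\chi_2Ju$, because $\chi_2u'\times\chi_1Ju$ has compact support in $D$. Both arguments now vanish near $\Omega_1$, and \eqref{eq:traces} and \eqref{eq:green} give
\begin{equation*}
\langle u',u\rangle_D=-\omega_{D_2}(e',JNe)=\langle e',Ne\rangle .
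\end{equation*}
So $N$ is symmetric.

Next, $u$ minimizes the norm on $u+\cH_0(D)=\chi_2u+\cH_0(D)$. Consider the fields $v\in e+\cH_0(D_2)$ that vanish near $\Omega_1$. For such a field, $v-\chi_2u$ is in $\cH_0(D_2)$ and vanishes near $\Omega_1$, so it is in $\cH_0(D)$. Conversely, all fields in $\chi_2u+C_c^\infty(D)$ are of this type. Therefore
\begin{equation}\label{eq:var}
\langle e,Ne\rangle=\inf\big\{\|v\|^2_{D_2}:\ v\in e+\cH_0(D_2),\ v=0\text{ near }\Omega_1\big\}.
\end{equation}
Writing $v=e-w$ and using $e\perp\cH_0(D_2)$, this becomes
\begin{equation}\label{eq:varW}
\langle e,(N-1)e\rangle=\inf\big\{\|w\|^2:\ w\in\cH_0(D_2),\ w=e\text{ near }\Omega_1\big\}.
\end{equation}
Hence $N\ge1$, and $N$ can only increase when $\Omega_1$ is enlarged.

\subsection{Factorization of the determinant}
By \eqref{eq:split}, $\det(1-M_\delta)=\Delta(\delta)\det(1-M_0)$, where $\Delta(\delta)=\det[(c+sJN)e^{-\delta J}]$. Introduce the antisymmetric operator
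\begin{equation*}
Y=N^{1/2}JN^{1/2},
\end{equation*}
for which $Y-J$ is trace class. We have
\begin{equation*}
(c+sJN)e^{-\delta J}=N^{-1/2}\cdot(c+sY)e^{-\delta J}\cdot e^{\delta J}N^{1/2}e^{-\delta J}.
\end{equation*}
Each of the three factors differs from $1$ by a trace class operator, and the determinants of the outer two cancel. Multiplying the middle factor by its transpose yields
\begin{equation*}
\Delta(\delta)^2=\det\big(c^2+s^2|Y|^2\big),\qquad |Y|^2=-Y^2=N^{1/2}(J^\tp NJ)N^{1/2}\ge N\ge1 .
\end{equation*}
On the eigenspace of $|Y|$ with eigenvalue $\lambda>1$, the real operator $Y/\lambda$ squares to $-1$. This eigenspace thus has even dimension. Let $\lambda_1\ge\lambda_2\ge\dots$ list one eigenvalue from each pair, continued by ones if the list is finite. These are the symplectic eigenvalues of $N$, and $\sum_j(\lambda_j^2-1)<\infty$. Since $\Delta$ is continuous and never zero, and $\Delta(0)=1$, we arrive at
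\begin{equation}\label{eq:factor}
\boxed{\ \det(1-M_\delta)=\det(1-M_0)\prod_j\big(\cos^2\delta+\lambda_j^2\sin^2\delta\big),\qquad\lambda_j\ge1 .\ }
\end{equation}
By \eqref{eq:ends}, $\lambda_1>1$.

Finally, \emph{each $\lambda_j$ is non-decreasing when either body is enlarged}. For positive invertible $X$ and $X'$, the operators $X^{1/2}X'X^{1/2}$ and $X'^{1/2}XX'^{1/2}$ are similar. By the min-max principle, their ordered eigenvalues are then monotone in both $X$ and $X'$. Taking $X=N$ and $X'=J^\tp NJ$ proves the claim for $\Omega_1$. For $\Omega_2$, note that this section used compactness only through the trace class property of one of $t_{12},t_{21}$ and the compact support of $\chi_1\chi_2$. It therefore applies with the bodies exchanged. The exchange only sends $\delta\to-\delta$ in the determinant, and the $\lambda_j>1$ are fixed by the zeros of \eqref{eq:factor} as an entire function of $\sin^2\delta$. Both constructions thus give the same $\lambda_j$, and the claim follows.

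\section{The Casimir energy: arbitrary shapes}\label{sec:energy}
We first take zero temperature, where the frequency integral converges absolutely (Appendix \ref{app:conv}). From \eqref{eq:factor},
\begin{equation}\label{eq:Elambda}
\cE(\delta)=\cE(0)+\int\dd\mu\sum_j\ln\big(1+(\lambda_j^2-1)\sin^2\delta\big).
\end{equation}
Put $r_j=(\lambda_j-1)/(\lambda_j+1)$, so that
\begin{equation*}
c^2+\lambda_j^2s^2=\frac{1-2r_j\cos2\delta+r_j^2}{(1-r_j)^2}.
\end{equation*}
The logarithm of the numerator is $-2\sum_{n\ge1}r_j^n\cos(2n\delta)/n$, which has zero mean. Denoting averages over $\delta$ by a bar, we get
\begin{equation}\label{eq:fr}
f(\delta)=\bar f+\sum_j\ln(1-2r_j\cos2\delta+r_j^2),
\end{equation}
and integration gives \eqref{eq:main}. Equivalently,
\begin{equation}\label{eq:fourier}
\cE(\delta)=\overline\cE-2\sum_{n\ge1}\frac{m_n}{n}\cos2n\delta,\qquad m_n=\int\dd\mu\sum_jr_j^n .
\end{equation}
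Together with \eqref{eq:ends}, these formulas establish the following for every pair of bodies.
\begin{enumerate}
\item $\cE$ is a strictly increasing and strictly concave function of $\sin^2\delta$. It has exactly one zero $\delta_E$ in $[0,\frac\pi2]$.
\item For $0<\delta<\frac\pi2$, concavity gives $\cE(\delta)>\cE(0)\cos^2\delta+\cE(\frac\pi2)\sin^2\delta$. The PEC--PEC and PEC--PMC energies therefore bound the critical angle: $\tan^2\delta_E<|\cE(0)|/\cE(\frac\pi2)$.
\item Every non-constant Fourier coefficient in \eqref{eq:fourier} is negative. The $m_n$ are moments of a positive measure on $(0,1)$, so they decrease and satisfy $m_n^2\le m_{n-1}m_{n+1}$ for $n\ge2$.
\item For $0\le\delta<\delta'\le\frac\pi2$, the differences $f(\delta')-f(\delta)$ and $\cE(\delta')-\cE(\delta)$ are non-decreasing when either body is enlarged. This holds because $(\cos^2\delta'+\lambda^2\sin^2\delta')/(\cos^2\delta+\lambda^2\sin^2\delta)$ increases with $\lambda$.
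\end{enumerate}
Since the derivation works at each frequency, properties 1, 2 and 4 also hold at positive temperature whenever the static term in \eqref{eq:defE} exists.

Property 4 has a consequence for the force at zero temperature. Let both bodies be compact and star-shaped about points a distance $d$ apart, for example two spheres of any radii. Put $g(d)=\cE(\delta')-\cE(\delta)>0$. Moving the bodies to distance $qd$, with $q>1$, is the same as shrinking each by $1/q$ about its centre and then dilating space by $q$. The first step cannot increase $g$, and the second divides it by $q$. Hence $qg(qd)\le g(d)$. Wherever $F=-\partial_d\cE$ exists, we obtain $F(\delta')-F(\delta)\ge g(d)/d>0$. The force thus changes sign at most once on $[0,\frac\pi2]$.

\section{The Casimir force: a body facing a plate}\label{sec:plate}
Let $\Omega_2=\{z\le0\}$, and let $\Omega_1$ be any compact body at distance $L$ from it. The force $F=-\partial_L\cE$ is negative when it is attractive. Unless stated otherwise, the temperature is arbitrary in this section, zero included.

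\subsection{Monotonicity of the force}
Let $\cR$ be the reflection of vector fields in the plane $z=0$. It preserves tangential components on that plane and anticommutes with $J$. Hence $t_{21}u=\cR u|_{z>0}$ and $t_{21}J=-Jt_{21}$. With $T=M_0$, equations \eqref{eq:M} and \eqref{eq:defN} give
\begin{equation}\label{eq:T}
f(\delta)=\ln\det\big(1-Te^{-2\delta J}\big),\qquad N=\frac{1+T}{1-T}.
\end{equation}
So $T$ is symmetric, $T\ge0$ and $\|T\|<1$. Also $r_1\le\|T\|$, because $\lambda_1\le\|N\|$. For $\xi>0$, $T$ is injective: if $Ne=e$, a minimizing sequence in \eqref{eq:varW} tends to zero, so $e$ vanishes inside $\Omega_1$, and then everywhere by analyticity.

On $\cS_2$, let $k$ be multiplication by $\sqrt{\xi^2+\mathbf p^2}$, where $\mathbf p$ is the momentum along the plate. It commutes with $J$, and $e^{-\ell k}$ shifts the argument of a field by $\ell$ in the $z$-direction. Raising the body by $\ell$ applies this shift to the incident wave and to the mirror image of the scattered wave. As in \cite{KK},
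\begin{equation}\label{eq:shift}
T(L+\ell)=e^{-\ell k}\,T(L)\,e^{-\ell k}.
\end{equation}
Appendix \ref{app:static} shows that $\sup_\xi\|T\|<1$, and that $T$ converges in trace norm as $\xi\to0$. The static term therefore exists and obeys \eqref{eq:T} and \eqref{eq:shift}. The algebra leading to \eqref{eq:fr} applies to it unchanged.

As a check, for a second plate $T=e^{-2kL}$ commutes with $J$. Each $\mathbf p$ then gives one factor in \eqref{eq:factor}, with $\lambda=\coth kL$ and $r=e^{-2kL}$, and $\bar f=0$. Per unit area and at zero temperature $m_n=1/(16\pi^2n^3L^3)$, so \eqref{eq:fourier} reproduces \eqref{eq:plates}.

By \eqref{eq:shift}, $kT$ is trace class and $\partial_LT=-kT-Tk$. The force per frequency is thus
\begin{equation}\label{eq:force}
\varphi(\delta)=-\partial_Lf(\delta)=-2\Tr kZ_\delta,\qquad Z_\delta=\big(1-Te^{-2\delta J}\big)^{-1}-1 .
\end{equation}
For $L_0<L$ we have $|\varphi|\le2\|ke^{-(L-L_0)k}\|\Tr T(L_0)/(1-\|T(L_0)\|)$. Since $\Tr T\le|f(0)|$ is integrable, we may differentiate under the frequency integral, and $F=\int\dd\mu\,\varphi$.

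Decreasing $L$ amounts to enlarging the half-space at fixed $\Omega_1$. By property 4, $\varphi$ is therefore non-decreasing on $[0,\frac\pi2]$. It is analytic in $\delta$, and for $\xi>0$
\begin{equation*}
\varphi(0)=-2\Tr k\frac{T}{1-T}<0<2\Tr k\frac{T}{1+T}=\varphi(\tfrac\pi2).
\end{equation*}
Hence $\varphi$ is strictly increasing for $\xi>0$, and the same statements hold non-strictly at $\xi=0$. We conclude that \emph{$F$ is strictly increasing on $[0,\frac\pi2]$, and switches from attraction to repulsion at exactly one angle $\delta_F$}.

\subsection{The sum rule}
From \eqref{eq:T} we have $(1-Te^{-2\delta J})e^{\delta J}=(1-T)(c+sNJ)$ and $(1-T)^{-1}=\frac12(N+1)$. Also $(N+1)e^{\delta J}=(c+sNJ)+(cN+sJ)$ and $NJ=N^{1/2}YN^{-1/2}$. It follows that
\begin{equation}\label{eq:Z}
2e^{-\delta J}Z_\delta e^{\delta J}=(c+sNJ)^{-1}(cN+sJ)-1=N^{1/2}\,\frac{cY-s}{c+sY}\,N^{-1/2}J^{-1}-1 .
\end{equation}
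On the spectrum $Y=iy$, where $y$ is real and $|y|\ge1$,
\begin{equation*}
\frac1\pi\int_0^\pi\frac{icy-s}{c+isy}\,\dd\delta=\frac1\pi\int_0^\pi\frac{iy+cs\,(y^2-1)}{c^2+s^2y^2}\,\dd\delta=\frac{iy}{|y|}.
\end{equation*}
The average of \eqref{eq:Z} is therefore $\Gamma-1$, with
\begin{equation*}
\Gamma=N^{1/2}|Y|^{-1}YN^{-1/2}J^{-1}=N^{1/2}|Y|^{-1}N^{1/2}>0 .
\end{equation*}
The first form shows that $(\Gamma J)^2=-1$, that is, $J\Gamma J^{-1}=\Gamma^{-1}$. As $k$ commutes with $J$, we find $\bar\varphi=-\Tr k(\Gamma-1)=-\Tr k(\Gamma^{-1}-1)$.\footnote{To justify cyclicity here and in \eqref{eq:force}, replace $k$ inside the traces by $\min(k,n)$ and let $n\to\infty$. The traces containing $kT$ converge since $kT$ is trace class, and the trace in \eqref{eq:sumrule} converges monotonically.} Taking the mean of the two expressions, and using that $\varphi$ is even and $\pi$-periodic, we obtain
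\begin{equation}\label{eq:sumrule}
\boxed{\ \int_0^{\pi/2}F(\delta)\,\dd\delta=-\frac\pi4\int\dd\mu\,\Tr\Big[k^{1/2}\big(\Gamma^{1/2}-\Gamma^{-1/2}\big)^2k^{1/2}\Big].\ }
\end{equation}

Every frequency thus gives $\bar\varphi\le0$. Equality means $\Gamma=1$, or $|Y|^2=N^2$, or $J^\tp NJ=N$. It holds precisely when $T$ commutes with $J$, that is, when a round trip conserves helicity. This is the case for two plates, which explains the sum rule of \cite{Rode}. For a compact body, Appendix \ref{app:static} shows that $T$ does not commute with $J$ at $\xi=0$, and hence not for small $\xi$ either. Therefore
\begin{equation}\label{eq:strict}
\int_0^{\pi/2}F(\delta)\,\dd\delta<0
\end{equation}
\emph{for every compact body, every distance and every temperature}.

\subsection{Bounds on the critical angle}
We have just seen that $\bar f$ is non-decreasing in $L$, and by \eqref{eq:shift} it tends to zero as $L\to\infty$. So $\bar f\le0$. If $\cos2\delta>\frac12\sup_\xi\|T\|$, every non-zero term of the sum in \eqref{eq:fr} is negative, and then $\cE(\delta)<0$.

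At $\delta=\frac\pi4$, the antisymmetry of $X=T^{1/2}JT^{1/2}$ gives
\begin{equation}\label{eq:quarter}
f(\tfrac\pi4)=\ln\det(1+X)=\tfrac12\ln\det\big(1+T^{1/2}(J^\tp TJ)T^{1/2}\big)\ge0 .
\end{equation}
The inequality is strict for $\xi>0$, as $T$ is injective. It follows that $0<\cos2\delta_E\le\frac12\sup_\xi\|T\|<\frac12$, that is,
\begin{equation}\label{eq:window}
\boxed{\ \frac\pi6<\delta_E<\frac\pi4 .\ }
\end{equation}
The upper bound is optimal for every shape. If the body lies inside a ball of radius $R$ centred at height $h>2R$, estimate \eqref{eq:uniform} with $R'=2R$ gives $\cos2\delta_E\le18R^3/(h-2R)^3$. Thus $\delta_E\to\frac\pi4$ at large distance.

For a star-shaped body at zero temperature we also have $\delta_F<\frac\pi4$. Indeed, $T=1-2(N+1)^{-1}$ grows with the body, and so does \eqref{eq:quarter} by the min-max argument of Section \ref{sec:reduction}. The scaling argument of Section \ref{sec:energy} then gives $F(\frac\pi4)\ge\cE(\frac\pi4)/h>0$, with $h$ the height of the star centre.

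\subsection{Mirror-symmetric pairs}
Now replace the plate by the mirror image of $\Omega_1$, with an independent duality angle. Put $\tau=t_{12}\cR$ on $\cS_1$. Then $t_{12}=\tau\cR$ and $t_{21}=\cR\tau$, so that $M_\delta=\cR(\tau e^{\delta J})^2\cR$. For the plate, $t_{12}t_{21}$ is the same operator $\tau$, and cyclicity gives $f(\delta)=\ln\det(1-\tau e^{2\delta J})$. Factorizing $1-(\tau e^{\delta J})^2$, we find
\begin{equation*}
\cE_{\rm pair}(\delta;2L)=\cE\big(\tfrac\delta2;L\big)+\cE\big(\tfrac\pi2-\tfrac\delta2;L\big).
\end{equation*}
Differentiating with respect to the separation $2L$ and integrating over $\delta$ gives
\begin{equation*}
\int_0^{\pi/2}F_{\rm pair}\,\dd\delta=\int_0^{\pi/2}F\,\dd\delta<0 .
\end{equation*}

\section{Conclusion and outlook}\label{sec:conclusion}
We have extended the PEMC Casimir energy from parallel plates to bodies of any shape. The whole dependence on the duality angle is carried by the symplectic eigenvalues of one positive operator, which is defined by a PEC problem. This gave monotonicity, concavity in $\sin^2\delta$ and a unique zero of the energy. For a body facing a plate we also proved that the force has a unique zero, confined the zero of the energy to the window \eqref{eq:window}, and replaced the sum rule by the identity \eqref{eq:sumrule} and the strict inequality \eqref{eq:strict}.

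Two questions are left open. We do not know whether $\frac\pi6$ in \eqref{eq:window} can be raised, at zero temperature, to the parallel-plate value $0.96\,\frac\pi4$. Also, our proof of \eqref{eq:strict} needs a plate or a mirror plane, so it does not cover the negative sign found in \cite{Schoger} for spheres of unequal radii.

\appendix
\section{Trace class bounds and convergence}\label{app:conv}
Let $\sigma_j$ be the singular values of the map $e\mapsto\chi_1e$ from $\cS_2$ to $\cH(\mathbb R^3)$. With $U=\operatorname{supp}\chi_1$,
\begin{equation*}
\|\chi_1e\|^2\le C(1+\xi^{-2})\int_U(|e|^2+|Je|^2).
\end{equation*}
Here and below, $C$ does not depend on $\xi$. Each Cartesian component $u$ of $e$ or $Je$ obeys $\nabla^2u=\xi^2u$ in $D_2$. Its mean over a sphere of radius $\varrho$ about $x$ is therefore $u(x)\sinh(\xi\varrho)/(\xi\varrho)$.

Choose $\ell>0$ with $2\ell<\operatorname{dist}(U,\Omega_2)$, and a smooth radial function $\zeta\ge0$ of unit integral supported in $\ell\le|x|\le2\ell$. On $U$ we then have $u=\alpha\,\zeta*u$, with a constant $0<\alpha\le\xi\ell/\sinh\xi\ell$. The map $u\mapsto(\zeta*u)|_U$ does not depend on $\xi$ and is smoothing into a bounded region, so its singular values decay faster than any power. Hence
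\begin{equation*}
\sigma_j^2\le b(\xi)\,j^{-4},\qquad b(\xi)=C(1+\xi^{-2})\Big(\frac{\xi\ell}{\sinh\xi\ell}\Big)^2,
\end{equation*}
which proves the trace class property.

By \eqref{eq:ends} and \eqref{eq:factor}, $|f(\delta)|\le f(\frac\pi2)-f(0)=\ln\Delta(\frac\pi2)=\ln\det N$. Taking $w=\chi_1e$ in \eqref{eq:varW} then gives
\begin{equation*}
|f(\delta)|\le\sum_j\ln(1+\sigma_j^2)\le\int_0^\infty\ln\big(1+b\,x^{-4}\big)\dd x=\pi\sqrt2\;b(\xi)^{1/4}.
\end{equation*}
This bound is $O(\xi^{-1/2})$ at zero and decays exponentially at infinity, so it is integrable. Finally, $f$ is continuous in $\xi>0$, since the spaces $\cH_0(D_\gamma)$ do not depend on $\xi$, the inner product is continuous in $\xi$, and the bounds on $\sigma_j$ are locally uniform.

\section{The zero-frequency limit in front of a plate}\label{app:static}
\subsection{A uniform bound}
Choose concentric open balls of radii $R<R'$, centred at height $h>R'$, with $\Omega_1$ inside the smaller one. This is possible for any compact subset of $z>0$. We measure $x$ from the centre. On the larger ball, any $e=\mathbf E\in\cS_2$ can be written by the Poincar\'e lemma as
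\begin{equation*}
\mathbf E=\nabla\Phi+\xi\mathbf a,\qquad\Phi=\int_0^1x\cdot\mathbf E(tx)\,\dd t,\qquad\mathbf a=x\times\int_0^1t\,\mathbf H(tx)\,\dd t .
\end{equation*}
Let $\chi$ be $1$ for $|x|\le R$, $0$ for $|x|\ge R'$, and linear in $|x|$ in between. Put $\mathbf g=\nabla(\chi\Phi)$ and $\mathbf b=\chi\mathbf a$. The field $w=\mathbf g+\xi\mathbf b$ is admissible in \eqref{eq:varW}, and
\begin{equation*}
w=\chi\mathbf E+\Phi\nabla\chi,\qquad Jw=\chi\mathbf H-\nabla\chi\times\mathbf a .
\end{equation*}
The functions $|\mathbf E|^2$ and $|\mathbf H|^2$ are subharmonic. On the larger ball they are thus bounded by their means over balls of radius $h-R'$. For all $\xi>0$ this gives
\begin{equation}\label{eq:uniform}
\frac{2\|T\|}{1-\|T\|}=\|N-1\|\le\Big(1+\frac{R'}{R'-R}\Big)^2\Big(\frac{R'}{h-R'}\Big)^3 .
\end{equation}

\subsection{Existence of the limit}
Let $\hat e\in\cK_2$ be the $\cR$-even extension of $e$ to $\mathbb R^3$. Then $P_2P_1\hat e$ is the even extension of $Te$. Since $\hat e=\mathbf g+\xi\mathbf b$ near $\Omega_1$,
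\begin{equation}\label{eq:Tform}
2\langle e,Te\rangle=\|P_1\hat e\|^2=\|P_1(\mathbf g+\xi\mathbf b)\|^2=:Q_\xi(\mathbf g,\mathbf b).
\end{equation}
Write $\|\cdot\|_2$ for the $L^2$ norm. For $\xi\le1$, the forms $Q_\xi$ are uniformly bounded on pairs with $\curl\mathbf g=0$, in the norm given by $\|\mathbf g\|_2^2+\|\mathbf b\|_2^2+\|\curl\mathbf b\|_2^2$. For a fixed pair,
\begin{align*}
q_{\rm e}(\xi)&=\|P_1\mathbf g\|^2=\min_{w\in\mathbf g+\cH_0(D_1)}\big(\|w\|_2^2+\xi^{-2}\|\curl w\|_2^2\big),\\
q_{\rm m}(\xi)&=\|P_1\xi\mathbf b\|^2=\min_{v\in\mathbf b+\cH_0(D_1)}\big(\xi^2\|v\|_2^2+\|\curl v\|_2^2\big).
\end{align*}
Both are monotone and bounded as $\xi\to0$, so they converge. Using the minimizers $w_\xi$ and $v_\xi$ as trial fields at $2\xi$ and $\xi/2$ respectively, we get
\begin{equation*}
\tfrac34\xi^{-2}\|\curl w_\xi\|_2^2\le q_{\rm e}(\xi)-q_{\rm e}(2\xi)\to0,\qquad\tfrac34\xi^2\|v_\xi\|_2^2\le q_{\rm m}(\xi)-q_{\rm m}(\xi/2)\to0 .
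\end{equation*}
The cross term $\int(w_\xi\cdot\xi v_\xi+\xi^{-1}\curl w_\xi\cdot\curl v_\xi)$ therefore tends to zero. So $Q_\xi$ converges weakly to $Q_0=q_{\rm e}(0)+q_{\rm m}(0)$.

To compare different frequencies, expand $e$ in the orthonormal continuum modes
\begin{equation*}
e_{\mathbf p}=\frac{i\,\xi}{2\pi\sqrt k}\,(\hat{\mathbf z}\times\hat{\mathbf p})\,e^{i\mathbf p\cdot x_\perp-kz}\qquad\text{and}\qquad Je_{\mathbf p},
\end{equation*}
where $z$ is the height above the plate. In this basis $J$ does not depend on $\xi$. On the larger ball, the electric and magnetic fields of the modes are continuous at $\xi=0$ and bounded by $C\sqrt k\,e^{-k(h-R')}$. By dominated convergence, the map $V_\xi$ from mode amplitudes to $(\mathbf g,\mathbf b)$ converges in Hilbert--Schmidt norm. Hence $T=\frac12V_\xi^\tp Q_\xi V_\xi$ converges in trace norm.

\subsection{Helicity is not conserved}
At $\xi=0$ the modes describe independent harmonic gradient fields $\mathbf E,\mathbf H$ of finite energy in $z>0$, and $J(\mathbf E,\mathbf H)=(\mathbf H,-\mathbf E)$. Equation \eqref{eq:Tform} becomes $2\langle e,Te\rangle=q_{\rm e}[\mathbf E]+q_{\rm m}[\mathbf H]$, where the brackets show the dependence of the two limits on the incident fields.

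Suppose that $T$ commutes with $J$. Then $q_{\rm e}=q_{\rm m}$ on all such fields. Both forms are continuous under uniform convergence on the larger ball, and any constant field is such a limit of fields of distant dipoles below the plate. The two forms would thus agree on the unit vectors $\mathbf n_1,\mathbf n_2,\mathbf n_3$. We exclude this with an inequality between electric and magnetic polarizabilities, of a kind familiar from Rayleigh scattering \cite{KleinmanSenior}.

For $\mathbf E=\mathbf n_i$ we have $\mathbf g=\nabla(\chi x_i)$. A weak limit point of $w_\xi$ is curl-free, so it equals $\nabla\psi_i$ with $\psi_i=\chi x_i+\eta_i$, $\eta_i\in L^6$ and $\nabla\eta_i\in\cH_0(D_1)$. Thus
\begin{equation*}
q_{\rm e}[\mathbf n_i]\ge\|\nabla\psi_i\|_2^2\ge\operatorname{vol}\Omega_1>0 .
\end{equation*}
For $\mathbf H=\mathbf n_i$ we have $\mathbf b=\frac12\chi\,x\times\mathbf n_i$, and $q_{\rm m}[\mathbf n_i]$ is the squared $L^2$ distance from $\curl\mathbf b$ to $\curl\cH_0(D_1)$.

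For any constant vector $\mathbf n$, the field $\curl(\eta_j\mathbf n)$ lies in the closure of $\curl\cH_0(D_1)$. Indeed, $\curl(\chi\eta_j\mathbf n)=-\curl[(\mathbf n\cdot x)\nabla(\chi\eta_j)]$, and the field in brackets is in $\cH_0(D_1)$. The remainder $(1-\chi)\eta_j\mathbf n$ vanishes near $\Omega_1$ and can be cut off at infinity because $\eta_j\in L^6$. We may therefore use $\frac12\psi\times\mathbf n_i$, with $\psi=(\psi_1,\psi_2,\psi_3)$, as a trial field. Since $\|\curl v\|_2\le\|\nabla v\|_2$,
\begin{equation*}
\sum_iq_{\rm m}[\mathbf n_i]\le\frac14\sum_i\|\nabla(\psi\times\mathbf n_i)\|_2^2=\frac12\sum_i\|\nabla\psi_i\|_2^2\le\frac12\sum_iq_{\rm e}[\mathbf n_i].
\end{equation*}
As the last sum is positive, $q_{\rm e}\ne q_{\rm m}$. Hence $T$ does not commute with $J$ at $\xi=0$.

\end{document}
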